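\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Equations for Projected Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 13A35, 20G05}

\begin{abstract}
Let $G/P$ be a flag variety of a simple group, in any characteristic.
We give generators for the homogeneous prime ideal of every projected
Richardson variety in $G/P$, and we bound their degrees by the
coefficients of a dominant coroot. Linear and quadratic equations
suffice in all classical Grassmannians, and degree six suffices for
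every maximal $P$. This extends a theorem of Ravikumar on projections
to the variety of isotropic lines. Our bound is attained for each
simple group, and for all classical Grassmannians outside two families.
For set-theoretic equations we find the exact degree for every maximal $P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

A \emph{projected Richardson variety} is the image in $G/P$ of the
intersection of two opposite Schubert varieties of $G/B$. These
varieties stratify $G/P$, and they are normal and Cohen--Macaulay
\cite{BC,KLS2}. They arise in Schubert calculus whenever an
intersection number is moved from one flag variety to another, and
there one needs to know their equations.

Ravikumar \cite[Theorem 1.1]{Rav}, building on Buch, Kresch, and
Tamvakis \cite{BKT}, found these equations in one such situation. He
starts with a Richardson variety in a complex isotropic Grassmannian
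and forms the union of its planes. He proves that this union is a
complete intersection of explicit linear and quadratic equations
in $\PP^{N-1}$.

In this paper the Richardson variety, the target $G/P$, the Lie type,
and the characteristic are all arbitrary. We describe generators of the
prime ideal and show that their degrees are bounded independently of
the rank.

\subsection{Methods and Results}
Let $G$ be a simple, simply connected group of rank $n$ over an
algebraically closed field $\kk$. Fix opposite Borel subgroups $B$ and
$B^-$, with common torus $T$ and Weyl group $W$. Write $\dot w\in G$ for
a representative of $w\in W$, and $w_0$ for the longest element. The
simple roots $\alpha_i$, reflections $s_i$, fundamental weights
$\omega_i$, and maximal parabolic subgroups $P_i$ are numbered as in
Bourbaki. In $Y:=G/B$ we have the varieties
\[
Y_w:=\overline{BwB/B},\qquad Y^u:=\overline{B^-uB/B},\qquad
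Y_w^u:=Y_w\cap Y^u .
\]
For $u\le w$ and a parabolic subgroup $P\supset B$, let
$\Pi_w^u:=\pi(Y_w^u)$, where $\pi:Y\to G/P$ is the projection.

A dominant weight $\mu=\sum\mu_i\omega_i$ determines a line bundle
$\cL_\mu$ on $Y$, with sections
\[
R_\mu:=\{f\in\kk[G]: f(gb)=\mu(b)f(g)\text{ for all }b\in B\}.
\]
Let $R:=\bigoplus_\mu R_\mu$, and let $I(A)\subset R$ denote the
multihomogeneous ideal of a closed set $A\subset Y$. The
multihomogeneous coordinate ring of $G/P$ is the subring $R^P$ in which
$\mu$ is a character of $P$. The prime ideal of $\Pi_w^u$ is
$I(Y_w^u)\cap R^P$. When $P=P_k$, the ring $R^P$ is the coordinate ring
of the minimal projective embedding, and we call elements of
$R_{e\omega_k}$ \emph{forms of degree $e$}.

Schubert and Richardson varieties are defined by linear equations in
the embedding given by any ample line bundle \cite{Ram,BL,LL}. Knutson,
Lam, and Speyer \cite{KLS1} proved linear generation for projected
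Richardson varieties in type $A$ Grassmannians. Karpman \cite{Ka}
described the strata of the Lagrangian Grassmannian, and Li, Sottile,
and Zhang \cite{LSZ} found the equations of the codimension one strata
in type $A$ partial flag varieties. In \cite[\S4]{KLS2} it is shown that
linear generation fails already for $Sp_4/P_1$. We know of no earlier
degree bound that is independent of the rank and covers all isotropic
Grassmannians.

Our equations are defined as follows. Let $V_j:=R_{-w_0\omega_j}$. This
$G$-module has highest weight $\omega_j$, and it is irreducible in
characteristic zero. Let $\xi_j:V_j\to\kk$ be the coordinate of the
highest weight vector. Given $u\le w$, set
\[
K_j:=\{v\in V_j:\xi_j(\dot u b v)=0\text{ for all }b\in B\}.
\]
We regard elements of $R_\mu\otimes V_j$ as maps $F:G\to V_j$, and define
\[
\cN_j(\mu):=\{F\in R_\mu\otimes V_j: F(g)\in gK_j
\text{ for all } g\in B\dot w\}.
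\]
The space $K_j$ is the annihilator of a Demazure module, and $\cN_j(\mu)$
is the annihilator of a generalized Demazure module in the sense of
\cite{LLM}. Each $F\in\cN_j(\mu)$ gives an equation $\xi_j\circ F\in R_\mu$.

Section \ref{S:equations} contains our first result: these equations
span $I(Y_w^u)$ in every degree. The proof lets one of the two reference
flags move, and applies Ramanathan's method of Frobenius splitting on
products of flag varieties \cite{Ram}.

Our second result, in Section \ref{S:bound}, is that no generator
requires $\mu_k$ to exceed
\[
d_k:=\max\{\langle\omega_j,y\alpha_k^\vee\rangle: y\in W,\ 1\le j\le n\}.
\]
Once the flag moves, the problem becomes $B$-equivariant, so that
Mathieu's theorem on filtrations of $B$-modules \cite{Ma} is available.

Our third result, in Section \ref{S:sharp}, concerns $P=P_k$ and the number
\[
\delta_k:=\max\{\langle\omega_j,y\alpha_k^\vee\rangle:
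y\in W_{P_k},\ 1\le j\le n\}.
\]
We show that $\delta_k$ is the exact degree needed for set-theoretic
equations. Together the three results give our main theorem.

\begin{thm}\label{T:main}
Let $P\supset B$ be any parabolic subgroup of $G$.
\begin{enumerate}
\item For all $u\le w$, the prime ideal of $\Pi_w^u$ in $R^P$ is
generated by the functions $\xi_j\circ F$ with $1\le j\le n$ and
$F\in\cN_j(\mu)$, where $\mu$ runs over the dominant characters of $P$
such that $\mu_k\le d_k$ for all $k$.
\item Suppose $P=P_k$. Every $\Pi_w^u$ is cut out as a set by forms of
degree at most $\delta_k$, and some $\Pi_w^u$ has a principal ideal
generated in degree $\delta_k$.
\end{enumerate}
\end{thm}

For $G/P_k$, the bound in (1) is therefore optimal whenever
$\delta_k=d_k$. The following values can be read from the root systems.
\[
\begin{array}{l|l|l}
\text{Type}& d_k & \text{Nodes with }\delta_k=d_k\\ \hline
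A_n & 1 & \text{all }k\\
B_n\ (n\ge3) & 2 & k\ne n-1\\
C_n\ (n\ge2) & 2\text{ for }k<n,\quad 1\text{ for }k=n & \text{all }k\\
D_n\ (n\ge4) & 2 & k\ne n-2\\
E_6 & 3 & 1,2,6\\
E_7 & 4 & 1,7\\
E_8 & 6 & 8\\
F_4 & 3\text{ for }k=1,2,\quad 4\text{ for }k=3,4 & 1,4\\
G_2 & 3\text{ for }k=1,\quad 2\text{ for }k=2 & 1
\end{array}
\]

\begin{cor}\label{C:classical}
Let $X$ be an isotropic Grassmannian $G/P_k$ of type $B$, $C$, or $D$.
The prime ideal of every projected Richardson variety in $X$ is
generated by linear and quadratic forms. If $X$ is a Lagrangian
Grassmannian, then linear forms suffice.
\end{cor}

When $\delta_k<d_k$, we have not determined whether the prime ideals are
already generated in degree $\delta_k$. Among classical Grassmannians
this question remains only for $OG(n-1,2n+1)$ and $OG(n-2,2n)$.

In Section \ref{S:lines} we return to the variety of isotropic lines.
There we obtain a closed list of equations, as in \cite{Rav}, for the
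projection of an arbitrary Richardson variety of $G/B$.

\section{Preliminaries 1: Frobenius Splitting}\label{S:split}

All closed subsets carry the reduced structure. For $z\in W$ let
\[
O_z:=\{(gB,gy):g\in G,\ y\in Y_z\}\subset Y\times Y.
\]
These are the closures of the diagonal $G$-orbits, and $O_1$ is the
diagonal. We call a closed subset of $Y^{\times r}$ \emph{admissible} if
it is defined by a collection of conditions of the forms
\[
y_1\in Y_w,\qquad (y_a,y_{a+1})\in O_z,\qquad y_r\in Y^v .
\]

In characteristic $p>0$, the variety $Y^{\times r}$ has a Frobenius
splitting compatible with all admissible subsets \cite[\S2.3]{BK}. We
recall the construction. Let $\rho=\sum\omega_i$, let $\sigma^+$ and
$\sigma^-$ be highest and lowest weight vectors of $R_\rho$, and let
$\tau\in R_\rho\otimes R_\rho$ be a nonzero invariant. Then
\[
\sigma^+(y_1)\,\tau(y_1,y_2)\cdots\tau(y_{r-1},y_r)\,\sigma^-(y_r)
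\]
is an anticanonical section. The Frobenius trace gives a nondegenerate
pairing on the Steinberg module $R_{(p-1)\rho}$, and $\tau^{p-1}$ is a
nonzero multiple of the dual tensor. Taking traces one factor at a time
shows that the $(p-1)$st power of our section is a splitting, up to a
scalar. The admissible sets are obtained from the components of its
divisor by taking intersections and components.

\begin{lemma}\label{L:sum}
Let $X=G/Q_1\times\dots\times G/Q_r$, where each $Q_a\supset B$ is
parabolic, and let $\cL$ be ample on $X$. Let $A_1,\dots,A_m\subset X$ be
images of admissible subsets of $Y^{\times r}$. Then, in any
characteristic,
\[
H^0(X,\cI_{A_1\cap\dots\cap A_m}\otimes\cL)
=\sum_a H^0(X,\cI_{A_a}\otimes\cL).
\]
\end{lemma}

\begin{proof}
In characteristic $p$ the splitting descends to $X$. It is compatible
with the $A_a$, and with their unions and intersections
\cite[Lemma 1.1.8 and Proposition 1.2.1]{BK}. For compatibly split sets
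$A$ and $A'$, the ideal $\cI_A+\cI_{A'}$ is radical, so
\[
0\to\cI_{A\cup A'}\to\cI_A\oplus\cI_{A'}\to\cI_{A\cap A'}\to0
\]
is exact. Moreover $H^1(X,\cI_{A\cup A'}\otimes\cL)=0$
\cite[Theorem 1.2.8]{BK}. The claim follows by induction on $m$.

In characteristic zero, all the varieties involved are defined over
$\mathbb Q$. For large $p$ they reduce to the corresponding varieties in
characteristic $p$, and the dimensions of both sides are unchanged by
reduction; see \cite[\S1.6]{BK}. Since the right side is contained in
the left, equality holds.
\end{proof}

\section{Preliminaries 2: Demazure Modules}\label{S:demazure}

For a $B$-module $E$, let $\cL(E):=G\times^BE$ be the associated bundle on
$Y$. Thus $\cL_\mu=\cL(\kk_{-\mu})$. For $\nu$ dominant, write
$D(y,\nu):=H^0(Y_y,\cL_\nu)$. The Demazure product $w*y$ is defined by
$\overline{BwB}\cdot Y_y=Y_{w*y}$. We use the following known results,
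which hold in all characteristics.

\begin{prop}\label{P:known}
Let $\mu$ and $\nu$ be dominant, and let $w,y\in W$.
\begin{enumerate}
\item We have $R_\mu R_\nu=R_{\mu+\nu}$. The restriction maps
$R_\nu\to D(y,\nu)$ and
$R_\mu\otimes R_\nu\to H^0(O_y,\cL_\mu\boxtimes\cL_\nu)$ are surjective
\cite[\S3.1]{BK}.
\item Pullback along $\overline{BwB}\times^BY_y\to Y_{w*y}$ identifies
$D(w*y,\nu)$ with $H^0(Y_w,\cL(D(y,\nu)))$. The higher cohomology of
$\cL(D(y,\nu))$ on $Y_w$ vanishes \cite[Chapter 2]{vdK}.
\item The ideal $I(Y_w)\subset R$ is generated in the degrees
$\omega_1,\dots,\omega_n$ \cite{KR}.
\item The $B$-module $D(y,\nu)\otimes\kk_{-\mu}$ has a filtration whose
quotients have the form $D(y',\nu')$, with $y'\in W$ and $\nu'$ dominant
\cite{Ma}, \cite[Chapter 5]{vdK}.
\end{enumerate}
\end{prop}

Let $W^P$ denote the set of minimal representatives for $W/W_P$. If
$b\in W^P$ and $b\le w$, then the coset $bW_P$ has a largest element
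lying below $w$. This is Deodhar's lemma, which follows from
\cite[Proposition 2.1]{KLS2} on multiplying by $w_0$.

\begin{lemma}\label{L:fiber}
Let $b\in W^P$ and $g\in B\dot b$. The set $Y_w\cap\pi^{-1}(gP)$ is empty
unless $b\le w$. In that case it equals $gY_r$, where $br$ is the largest
element of $bW_P$ below $w$.
\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(gP)$ is the union of the cells $gBr'B/B$ for
$r'\in W_P$. Since lengths add in the product $br'$, such a cell lies in
$Bbr'B/B$. It is therefore contained in $Y_w$ if $br'\le w$, and disjoint
from $Y_w$ otherwise. When $b\le w$, the condition $br'\le w$ is
equivalent to $r'\le r$.
\end{proof}

\section{Result 1: The Equations of $Y_w^u$}\label{S:equations}

Fix $u\le w$. Let $z:=u^{-1}w_0$, let $o:=w_0B$, and let
$\lambda_j:=-w_0\omega_j$. For a dominant weight $\mu$, let $P_\mu$ be the
parabolic subgroup such that $\cL_\mu$ comes from an ample line bundle on
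$G/P_\mu$. Consider the admissible set
\[
Z:=O_z\cap(Y_w\times Y).
\]
We have $(gB,o)\in O_z$ if and only if $g^{-1}\dot w_0\in\overline{BzB}$,
that is, if and only if $gB\in Y^u$. Hence
\begin{equation}\label{E:slice}
Z\cap(Y\times\{o\})=Y_w^u\times\{o\}.
\end{equation}

The functional $\xi_j$ on $V_j=R_{\lambda_j}$ is evaluation at $\dot w_0$,
up to a scalar. Thus $\xi_j(\dot ubv)$ is proportional to
$v(b^{-1}\dot u^{-1}\dot w_0)$, and $K_j=I(Y_z)_{\lambda_j}$. The condition
$F(g)\in gK_j$ says that $F(g)$ vanishes on $gY_z$. It follows that
\begin{equation}\label{E:N}
\cN_j(\mu)=H^0\bigl(Y\times Y,\ \cI_Z\otimes(\cL_\mu\boxtimes\cL_{\lambda_j})\bigr).
\end{equation}

Let $P\supset B$ be parabolic. Let $Z_j$ be the image of $Z$ in
$G/P\times G/P_{\lambda_j}$, let $o_j$ be the image of $o$ in
$G/P_{\lambda_j}$, and define
\[
\Pi_j:=\{x\in G/P:(x,o_j)\in Z_j\}.
\]

\begin{lemma}\label{L:intersection}
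Each $\Pi_j$ is a projected Richardson variety, and
$\Pi_w^u=\Pi_1\cap\dots\cap\Pi_n$ as sets.
\end{lemma}

\begin{proof}
Let $Q\supset B^-$ be the stabilizer of $o_j$. The preimage of $o_j$ in
$Y$ is $Q\cdot o$. Since $O_z$ is $G$-stable, we get
$\Pi_j=\pi(Y_w\cap QY^u)$. The set $QY^u$ is closed, irreducible, and
$B^-$-stable, so it is an opposite Schubert variety. This proves the
first claim.

For $x\in G/P$, let $Z(x)$ be the set of $y'\in Y$ such that
$(y,y')\in Z$ for some $y\in\pi^{-1}(x)$. Write $x=gP$ as in
Lemma \ref{L:fiber}. If $Z(x)$ is not empty, that lemma gives
\[
Z(x)=g\,\overline{BrB}\cdot Y_z=gY_{r*z}.
\]
Bruhat order is detected in the maximal parabolic quotients
\cite[Theorem 2.6.1]{BB}. A translate of a Schubert variety is therefore
the intersection of the preimages of its images in the varieties
$G/P_{\lambda_j}$. So $o\in Z(x)$ if and only if $x\in\Pi_j$ for all $j$.
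By \eqref{E:slice}, we also have $o\in Z(x)$ if and only if $x\in\Pi_w^u$.
\end{proof}

\begin{prop}\label{P:equations}
For every dominant weight $\mu$ we have
\[
I(Y_w^u)_\mu=\sum_{j=1}^n\xi_j\circ\cN_j(\mu).
\]
\end{prop}

\begin{proof}
The right side is contained in the left by \eqref{E:slice} and
\eqref{E:N}. For the other inclusion we may assume $\mu\ne0$. Take
$P=P_\mu$. By Lemma \ref{L:intersection}, and Lemma \ref{L:sum} with
$r=1$, every element of $I(Y_w^u)_\mu$ is a sum of sections that each
vanish on some $\Pi_j$.

Suppose $f\in R_\mu$ vanishes on $\Pi_j$, and choose $v\in V_j$ with
$\xi_j(v)=1$. Then $f\otimes v$ is a section of an ample line bundle on
$G/P\times G/P_{\lambda_j}$, and it vanishes on
$Z_j\cap(G/P\times\{o_j\})$. Both sets in this intersection are images of
admissible sets, because $\{o\}=Y^{w_0}$. By Lemma \ref{L:sum} we can
write $f\otimes v=F+F'$, where $F$ vanishes on $Z_j$ and $F'$ vanishes on
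$G/P\times\{o_j\}$. This means that $F\in\cN_j(\mu)$ and $\xi_j\circ F'=0$.
Thus $f=\xi_j\circ F$.
\end{proof}

\section{Result 2: The Degree Bound}\label{S:bound}

We keep the notation of Section \ref{S:equations}. Fix $j$ and $k$, and
write $\lambda:=\lambda_j$ and $\cN(\mu):=\cN_j(\mu)$. Let
$J(\mu)\subset\cN(\mu)$ be the space of sections of
$\cL_\mu\boxtimes\cL_\lambda$ that vanish on all of $O_z$.

\begin{lemma}\label{L:orbit}
If $\mu_k\ge1$, then $J(\mu+\omega_k)=R_{\omega_k}J(\mu)$.
\end{lemma}

\begin{proof}
Let $F\in J(\mu+\omega_k)$. By Proposition \ref{P:known}(1), it lifts to
an element $\widetilde F\in R_{\omega_k}\otimes R_\mu\otimes R_\lambda$.
This is a section of an ample line bundle on
$G/P_k\times G/P_\mu\times G/P_\lambda$. Let $A$ and $A'$ be the images of
$O_1\times Y$ and $Y\times O_z$ in this product.

Since $P_\mu\subset P_k$, the first coordinate of a point of $A$ is
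determined by the second. Hence $A\cap A'$ is the image of
$\{(y,y,y'):(y,y')\in O_z\}$, and $\widetilde F$ vanishes on it.
Lemma \ref{L:sum} gives $\widetilde F=F_1+F_2$, where $F_1$ vanishes on
$A$ and $F_2$ vanishes on $A'$. Multiplying the first two tensor factors
sends $F_1$ to zero, while $F_2\in R_{\omega_k}\otimes J(\mu)$.
\end{proof}

The number $d_k$ enters through the next lemma.

\begin{lemma}\label{L:filtration}
If $\mu_k\ge d_k$, then $D(z,\lambda)\otimes\kk_{-\mu}$ has a filtration
whose quotients have the form $D(y,\nu)$, with $\nu$ dominant and
$y\in W_{P_k}$.
\end{lemma}

\begin{proof}
The weights of $D(z,\lambda)$ lie in the convex hull of $W\omega_j$. So
every weight $-\eta$ of $D(z,\lambda)\otimes\kk_{-\mu-\omega_k}$ satisfies
\begin{equation}\label{E:weights}
\langle\eta,\alpha_k^\vee\rangle\ge\mu_k+1-d_k\ge1.
\end{equation}
By Proposition \ref{P:known}(4), this module has a filtration with
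quotients $D(y,\nu')$. For each $y'\le y$, evaluation at the point $y'B$
shows that $-y'\nu'$ is a weight of $D(y,\nu')$. Taking $y'=1$ in
\eqref{E:weights} gives $\nu'_k\ge1$. If $s_k\le y$, then taking $y'=s_k$
gives $-\nu'_k\ge1$, a contradiction. Thus $y\in W_{P_k}$, and
$\nu:=\nu'-\omega_k$ is dominant.

On $Y_y\subset P_k/B$, the equivariant line bundle $\cL_{\omega_k}$ is
trivial with fiber $\kk_{-\omega_k}$. Therefore
\begin{equation}\label{E:twist}
D(y,\nu+\omega_k)\cong D(y,\nu)\otimes\kk_{-\omega_k}.
\end{equation}
Tensoring our filtration with $\kk_{\omega_k}$ completes the proof.
\end{proof}

\begin{prop}\label{P:bound}
If $\mu_k\ge d_k$, then $\cN(\mu+\omega_k)=R_{\omega_k}\cN(\mu)$.
\end{prop}

\begin{proof}
For a $B$-module $E$, write
\[
\Gamma(E):=H^0(Y,\cL(E)),\qquad
\Gamma_w(E):=H^0(Y,\cI_{Y_w}\otimes\cL(E)).
\]
Let $M:=D(z,\lambda)\otimes\kk_{-\mu}$ and $M':=M\otimes\kk_{-\omega_k}$.
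Since $O_z=G\times^BY_z$, we have
$\Gamma(M)=H^0(O_z,\cL_\mu\boxtimes\cL_\lambda)$. By \eqref{E:N} and
Proposition \ref{P:known}(1),
\begin{equation}\label{E:quotients}
\Gamma(M)=(R_\mu\otimes R_\lambda)/J(\mu),\qquad
\Gamma_w(M)=\cN(\mu)/J(\mu).
\end{equation}
The same holds for $M'$, with $\mu+\omega_k$ in place of $\mu$. We claim that
\begin{equation}\label{E:claim}
\Gamma_w(M')=R_{\omega_k}\,\Gamma_w(M)+I(Y_w)_{\omega_k}\,\Gamma(M).
\end{equation}

Filter $M$ as in Lemma \ref{L:filtration}, and give $M'$ the induced
filtration. Consider a quotient $E=D(y,\nu)$ of the filtration of $M$.
Proposition \ref{P:known}(2), applied to $w_0$ and to $w$, identifies the
restriction of sections of $\cL(E)$ from $Y$ to $Y_w$ with the surjection
$R_\nu\to D(w*y,\nu)$. It also gives $H^1(Y,\cL(E))=0$. Hence
\[
\Gamma(E)=R_\nu,\qquad \Gamma_w(E)=I(Y_{w*y})_\nu,\qquad
H^1(Y,\cI_{Y_w}\otimes\cL(E))=0.
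\]
By \eqref{E:twist}, the same statements hold for the corresponding
quotient of $M'$, with $\nu+\omega_k$ in place of $\nu$. The vanishing of
these $H^1$ groups shows that $\Gamma$ and $\Gamma_w$ carry our
filtrations to filtrations with the displayed quotients.

Since $y\in W_{P_k}$, the two maps $G\times^BY_y\to Y$ given by
$[g,x]\mapsto gB$ and $[g,x]\mapsto gx$ agree after projection to $G/P_k$.
This has two consequences. First, multiplication by an element of
$R_{\omega_k}$ induces ordinary multiplication $R_\nu\to R_{\nu+\omega_k}$
on each quotient. Second, $I(Y_{w*y})_{\omega_k}=I(Y_w)_{\omega_k}$. To
prove \eqref{E:claim} it is therefore enough to show that
\[
I(Y_{w*y})_{\nu+\omega_k}
=R_{\omega_k}\,I(Y_{w*y})_\nu+I(Y_{w*y})_{\omega_k}\,R_\nu .
\]
By Proposition \ref{P:known}(3), the left side is the sum of the spaces
$I(Y_{w*y})_{\omega_i}R_{\nu+\omega_k-\omega_i}$ for which
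$\nu+\omega_k-\omega_i$ is dominant. The space with $i=k$ is the second
summand on the right. If $i\ne k$, then $\nu-\omega_i$ is dominant and
$R_{\nu+\omega_k-\omega_i}=R_{\omega_k}R_{\nu-\omega_i}$, so the space lies
in the first summand. This proves \eqref{E:claim}.

From \eqref{E:quotients} and \eqref{E:claim} we obtain
\[
\cN(\mu+\omega_k)=J(\mu+\omega_k)+R_{\omega_k}\cN(\mu)
+I(Y_w)_{\omega_k}(R_\mu\otimes R_\lambda).
\]
Note that $\mu_k\ge d_k\ge1$. The first term lies in
$R_{\omega_k}\cN(\mu)$ by Lemma \ref{L:orbit}. So does the last, because
$R_\mu=R_{\omega_k}R_{\mu-\omega_k}$ and
$I(Y_w)_\mu\otimes R_\lambda\subset\cN(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Composition with $\xi_j$ is $R$-linear. Propositions \ref{P:equations}
and \ref{P:bound} therefore give
\[
I(Y_w^u)_\mu=R_{\omega_k}\,I(Y_w^u)_{\mu-\omega_k}
\quad\text{whenever }\mu_k>d_k.
\]
If such a $\mu$ is a character of $P$, then so are $\omega_k$ and
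$\mu-\omega_k$. By induction on $\sum\mu_i$, the ideal $I(Y_w^u)\cap R^P$
is generated in the degrees with $\mu_k\le d_k$ for all $k$.
Proposition \ref{P:equations} describes it in those degrees.
\end{proof}

\section{Result 3: Optimal Degrees}\label{S:sharp}

Let $P=P_k$, with Levi decomposition $P=LU_P$. Let $w_P$ be the longest
element of $W_P$, and let $w^P:=w_0w_P$ be the longest element of $W^P$.
Set $\gamma:=w_P\alpha_k$. The coroot $\alpha_k^\vee$ is antidominant for
$L$, so $\gamma^\vee$ is the highest element of its $W_P$-orbit. Hence
\[
\delta_k=\max_i\,\langle\omega_i,\gamma^\vee\rangle,
\qquad \langle\omega_k,\gamma^\vee\rangle=1.
\]
Since $G$ is simple, every simple root occurs in
$\omega_k-w^P\omega_k=\omega_k-w_0\omega_k$. Thus $s_i\le w^P$ for all
$i$. For $i\ne k$ we define $\Theta_i:=\Pi_{w^P}^{s_i}$. These varieties
are among the components of the anticanonical divisor studied in
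\cite[\S5]{KLS2}.

\begin{lemma}\label{L:divisor}
The ideal of $\Theta_i$ is generated by one form $\theta_i$, of degree
$\langle\omega_i,\gamma^\vee\rangle$.
\end{lemma}

\begin{proof}
The map $\pi$ sends the open cell of $Y_{w^P}$ isomorphically onto the
open cell of $G/P$. The divisor $Y_{w^P}^{s_i}$ is reduced and
irreducible, and it meets this cell. So $\Theta_i$ is a prime divisor, and
Chevalley's formula gives
\[
[\Theta_i]=\sum_\beta\langle\omega_i,\beta^\vee\rangle\,\pi_*[Y_{w^Ps_\beta}],
\]
summed over the positive roots $\beta$ with
$\ell(w^Ps_\beta)=\ell(w^P)-1$. A term survives only if
$w^Ps_\beta\in W^P$. The unique element of $W^P$ of this length is
$w_0s_kw_P=w^Ps_\gamma$, and it gives the Schubert divisor of $G/P$, which
has degree one.
\end{proof}

The Schubert divisor is itself a projected Richardson variety. The
second assertion of Theorem \ref{T:main}(2) thus follows from
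Lemma \ref{L:divisor}. For the first we use a relation between projected
Richardson varieties and double cosets in $G\times G$, which appears in
the work of He and Lam \cite{HL}.

Let $S:=\{(lv,lv'):l\in L,\ v,v'\in U_P\}$. We call two points of
$G\times G$ \emph{equivalent} if they lie in the same double coset for
$B\times B^-$ and $S$. Define
\[
C(u,w):=(\overline{BwB}\times\overline{B^-uB})\cdot\{(q,q):q\in P\}.
\]
This set is irreducible, and it is closed because $P/B$ is complete. It is
a union of equivalence classes, because $U_P\subset B$ is normal in $P$.
Moreover,
\begin{equation}\label{E:diagonal}
(g,g)\in C(u,w)\iff gP\in\Pi_w^u.
\end{equation}
We call $C(1,w_0s_k)$, $C(s_k,w_0)$, and the sets $C(s_i,w^P)$ for
$i\ne k$ the \emph{boundary sets}.

\begin{lemma}\label{L:boundary}
Each boundary set is the zero set of a function $\varphi$ on $G\times G$
such that, for every $h\in G\times G$, the function
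$g\mapsto\varphi(h\cdot(g,g))$ is a form of degree at most $\delta_k$. The
complement $\Omega$ of the union of the boundary sets is the equivalence
class of $(\dot w^P,1)$.
\end{lemma}

\begin{proof}
The map $B\times B^-\times G\to G\times G$ given by
$(b,b',g)\mapsto(bg,b'g)$ is smooth. By \eqref{E:diagonal}, the preimage
of a boundary set is $B\times B^-\times\widetilde\Theta$. Here
$\widetilde\Theta\subset G$ is the preimage of a Schubert divisor, an
opposite Schubert divisor, or some $\Theta_i$. Each boundary set is
therefore a prime divisor.

The ring $\kk[G\times G]$ is factorial and its units are constant. So this
divisor has an equation $\varphi$, which is an eigenfunction for
$B\times B^-$ and for $S$. By smoothness, $\varphi(g,g)$ is a reduced
equation of $\widetilde\Theta$. By Lemma \ref{L:divisor} it is a form of
some degree $e\le\delta_k$. Thus $\varphi$ transforms by the character
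$e\omega_k$ under the diagonal right action of $P$, and so do its left
translates.

Now let $(g_1,g_2)\in\Omega$. The first two boundary sets are avoided, so
$g_1\in Bw^PP$ and $g_2\in B^-P$. The point is then equivalent to
$(\dot w^P,l)$ for some $l\in L$. The remaining boundary sets are avoided,
so $lB\notin Y^{s_i}$ for all $i\ne k$. This means that
$l\in(B^-\cap L)(B\cap L)$. Since $\dot w^P(B\cap L)\subset B\dot w^P$, the
point is equivalent to $(\dot w^P,1)$. As $\Omega$ is a nonempty union of
classes, it equals this class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $x\notin\Pi_w^u$. We must find a form of degree at most $\delta_k$
that vanishes on $\Pi_w^u$ but not at $x$. Write $x=g_0P$ with
$g_0\in B\dot b$ and $b\in W^P$, and let $a\in W$ be such that
$g_0\in B^-aB$. We have $\dot b(B\cap L)\subset B\dot b$, and hence
$\dot bB\subset B\dot bU_P$. It follows that $(g_0,g_0)$ is equivalent to
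$(\dot b,\dot a)$. Choose $h_0\in B\times B^-$ with
$(g_0,g_0)\in h_0(\dot b,\dot a)S$. By \eqref{E:diagonal}, the point
$(\dot b,\dot a)$ is not in $C:=C(u,w)$.

Let $h:=(\dot b(\dot w^P)^{-1},\dot a)$. Write $U^-$ and $U_P^-$ for the
unipotent radicals of $B^-$ and of the parabolic subgroup opposite to $P$.
Since $(\dot w^P)^{-1}B\dot w^P=(B\cap L)U_P^-$, we have
\[
h\Omega=\bigl(\dot b(B\cap L)U_P^-\times\dot aB^-\bigr)S.
\]
Each point of $h\Omega$ is therefore equivalent to a point
$(\dot bv,\dot av')$ with $v,v'\in U^-$. This in turn is equivalent to
$(\dot b\,tvt^{-1},\dot a\,tv't^{-1})$ for every $t\in T$. A suitable
one-parameter subgroup of $T$ contracts $U^-$ to the identity, so the
closure of this equivalence class contains $(\dot b,\dot a)$. Since $C$ is
closed, it does not meet $h\Omega$.

Consequently $C=h_0C$ does not meet $h_0h\Omega$, a set that contains
$(g_0,g_0)$. Being irreducible, $C$ lies in the translate by $h_0h$ of a
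single boundary set. Let $\varphi$ be the equation of that boundary set.
By Lemma \ref{L:boundary} and \eqref{E:diagonal}, the function
$g\mapsto\varphi((h_0h)^{-1}(g,g))$ is the required form.
\end{proof}

\section{Computing the Equations in $\PP^{N-1}$}\label{S:lines}

Suppose the characteristic is not $2$. Let $G$ have type $C_n$, $B_n$, or
$D_n$, acting on $\kk^N$ with $N=2n$, $2n+1$, or $2n$ respectively. Let
$P=P_1$, so that $G/P\subset\PP^{N-1}$ is the variety of isotropic lines.
As in \cite{Rav}, choose a basis $e_1,\dots,e_N$ in which the pairing of
$e_a$ and $e_b$ is $\delta_{a+b,N+1}$ for $a\le b$. Let $B$ stabilize the
spaces $E_c:=\langle e_1,\dots,e_c\rangle$, and view $W$ as a group of
permutations of $\{1,\dots,N\}$. In the dual coordinates, put
\[
f_c:=x_1x_N+\dots+x_cx_{N+1-c}\qquad(1\le c\le n).
\]

We first compute the forms $\theta_i$. Suppose $x$ is isotropic and
$x_N\ne0$. The flag in $Y_{w^P}$ lying over $\langle x\rangle$ has
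$c$-plane $\langle x\rangle+(x^\perp\cap E_c)$, for $c\le n$ in types $B$
and $C$ and for $c<n$ in type $D$. Indeed, this holds at $x=e_N$, and both
sides are $B$-equivariant. The minor of this plane in the first $c$
coordinates vanishes exactly when $x_1e_1+\dots+x_ce_c\in x^\perp$, that
is, when $f_c(x)=0$. Comparing degrees with Lemma \ref{L:divisor}, we may
take $\theta_i=f_i$ for $2\le i\le n$, with the following exceptions.
\begin{itemize}
\item In type $B$ we have $f_n=-\frac12x_{n+1}^2$, and $\theta_n=x_{n+1}$.
\item In type $D$, the form $f_{n-1}=-x_nx_{n+1}$ defines
$\Theta_{n-1}\cup\Theta_n$, so $\theta_{n-1}$ and $\theta_n$ are the two
middle coordinates.
\end{itemize}

\begin{example}
Take $G=Sp_{2n}(\mathbb C)$, $w=w^P$, and $u=s_c$ with $c\ge2$. Then
$K_c\subset V_c\subset\bigwedge^c\mathbb C^{2n}$ is spanned by
$e_1\wedge\dots\wedge e_c$. Let $\iota_x$ denote contraction with $x$ by
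means of the symplectic form. The quadratic map
\[
F(x)=x\wedge\iota_x(e_1\wedge\dots\wedge e_c)
\]
represents the $c$-plane described above, so $F\in\cN_c(2\omega_1)$. The
resulting equation is $\xi_c\circ F=\pm f_c$. In this way the quadrics of
\cite{BKT,Rav} appear among the equations of Theorem \ref{T:main}.
\end{example}

Every projected Richardson variety can be written as $\Pi_w^u$ with
$w\in W^P$ \cite[\S\S2--3]{KLS2}. The next proposition therefore includes
the varieties treated in \cite{Rav}.

\begin{prop}\label{P:lines}
Let $u\le w$ with $w\in W^P$. The ideal of $\Pi_w^u$ in $R^P$ is generated by
\begin{enumerate}
\item the coordinates $x_c$ such that $2c\ne N+1$ and $y(1)\ne c$ for all
$u\le y\le w$, and
\item the forms $\theta_i$, for $2\le i\le n$, such that $s_i\le u$ or
$ws_i\le w^P$.
\end{enumerate}
Moreover, $\Pi_w^u$ is a complete intersection of linear and quadratic
equations in $\PP^{N-1}$.
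\end{prop}

\begin{proof}
Let $I$ be the ideal of $\Pi:=\Pi_w^u$. If $2c\ne N+1$, then every point
with $x_c\ne0$ has $\langle e_c\rangle$ in the closure of its $T$-orbit. So
$x_c\in I$ if and only if $\langle e_c\rangle\notin\Pi$. The $T$-fixed
points of $\Pi$ are the images of those of $Y_w^u$. Hence (1) lists exactly
those coordinates of nonzero weight that lie in $I$.

A general point of $Y_w^u$ has the form $gB$ with
$g\in B\dot w\cap B^-uB$. By Lemma \ref{L:fiber}, the fiber of $Y_{w^P}$
over $gP$ is $gY_r$, where $s_i\le r$ if and only if $ws_i\le w^P$. We have
$gP\in\Theta_i$ exactly when this fiber meets $Y^{s_i}$, which is the
preimage of an ample divisor on $G/P_i$. If $s_i\le r$, then the fiber has
positive-dimensional image in $G/P_i$, so it meets $Y^{s_i}$. Otherwise its
image is a point, and it meets $Y^{s_i}$ if and only if $s_i\le u$. Hence
(2) lists exactly those $\theta_i$ that lie in $I$.

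Every weight vector in $R^P$ is the product of a $T$-invariant and a
monomial in the coordinates of nonzero weight. The $T$-stable prime ideal
$I$ is therefore generated by coordinates together with $I\cap A$, where
$A:=(R^P)^T$. The ring $A$ is a polynomial ring $\kk[t_1,\dots,t_m]$. Its
variables are $f_1,\dots,f_n$ in type $C$, they are
$f_1,\dots,f_{n-1},x_{n+1}$ in type $B$, and they are $f_1,\dots,f_{n-1}$
in type $D$. The zero set of each $t_c$ is a union of projected Richardson
varieties.

In characteristic $p$, the splitting of $Y$ from Section \ref{S:split}
induces a graded, $T$-equivariant splitting of $R^P$. This restricts to a
graded splitting $\phi$ of $A$, compatible with $I\cap A$ and with each
ideal $t_cA$. The polynomial that represents $\phi$ under the Frobenius
trace is then divisible by $(t_1\cdots t_m)^{p-1}$, and it has the same
degree. So $\phi$ is the standard splitting of $A$, whose compatible prime
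ideals are generated by variables. Thus $I\cap A$ is generated by some of
the $t_c$. The same holds in characteristic zero, by reducing each graded
piece modulo a large prime. Each $t_c$ is either some $\theta_i$ or a
product of two coordinates of nonzero weight, so (1) and (2) generate $I$.

Finally, the ideal of $\Pi$ in $\kk[x_1,\dots,x_N]$ is generated by
coordinates and by linear combinations of the products $x_cx_{N+1-c}$.
Modulo those coordinates, the distinct nonzero products involve disjoint
sets of variables, and so they form a regular sequence. Any linearly
independent linear combinations of them also form a regular sequence.
\end{proof}

\end{document}
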